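\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Conj}[2]{\ensuremath{\textsc{CONJ}_{{#1},{#2}}}}
\newcommand{\AKS}[2]{\ensuremath{\textsc{AKS}_{{#1},{#2}}}}

\title{Sorting Short Integers by Conjugating Twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koucký and Král proved that $n$ integers of $m$ bits can be sorted by a boolean circuit of size $\bigO(nm^2)$ and depth $\bigO(\log n+m\log m)$. We give a short proof in which one operation, conjugation of a partition, replaces both their counting circuit and their decompression circuit. The proof yields the better depth $\bigO(\log n+m)$. A separate argument for long integers brings the depth down to $\bigO(\log n+\log m)$, which answers one of their questions.
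\end{abstract}

\section{Introduction}

Integers from a small range are easy to sort on a random access machine: count how often each value occurs, and then write the values out in order. A boolean circuit cannot use a value as an address, so neither step has an obvious cheap implementation. The usual way to sort in a circuit is to simulate a sorting network. For $n$ integers of $m$ bits, the network of Ajtai, Komlós, and Szemerédi~\cite{aks} gives size $\bigO(nm\log n)$. The factor $\log n$ remains however short the integers are.

Asharov, Lin, and Shi~\cite{als} replaced this factor by $m$, up to a polynomial in $\log^*n-\log^*m$. Koucký and Král~\cite[Theorem~1]{kk} obtained size $\bigO(nm^2)$ with depth $\bigO(\log n+m\log m)$. Independently, Lin and Shi~\cite{ls} reached depth $\bigO(\log n)$ for $n>2^{4m+7}$, again with a polynomial in $\log^*n-\log^*m$ in the size. The circuits of~\cite{als,ls} can also move payloads attached to the integers, and they are considerably more involved. The original proof of the theorem of Koucký and Král is the simplest earlier one known to us. Here we give a simpler proof.

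\subsection{Our Results}

We prove the theorem in a slightly stronger form, with $m$ in place of $m\log m$.

\begin{theorem}\label{thm:main}
For all $n,m\ge1$, sorting $n$ integers of $m$ bits can be done by a circuit of size $\bigO(nm^2)$ and depth $\bigO(\log n+m)$.
\end{theorem}

The only result we use without proof is the existence of the AKS network, which is a black box in~\cite{kk} as well. It takes care of $m\ge\log n$, and the difficulty lies with smaller $m$.

For a sequence $x=(x_1,\dots,x_a)$ of integers between $0$ and $b$, define its \emph{conjugate} by
\[
\Conj{a}{b}(x)=(p_1,\dots,p_b),\qquad p_v=\bigl|\{i : x_i<v\}\bigr|.
\]
This is a sequence of $b$ integers between $0$ and $a$. Conjugating twice sorts $x$, so Theorem~\ref{thm:main} comes down to one lemma.

\begin{lemma}\label{lem:conj}
Let $a,b\ge2$ be powers of two, and put $N=\max(a,b)$ and $s=\min(a,b)$. Then \Conj{a}{b} has a circuit of size $\bigO(N\log^2s)$ and depth $\bigO(\log N)$.
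\end{lemma}

Koucký and Král ask in their conclusion whether size $\bigO(nm^2)$ is compatible with depth $\bigO(\log n+\log m)$. Theorem~\ref{thm:main} shows that it is for $m=\bigO(\log n)$. As a supplement we settle the remaining range.

\begin{theorem}\label{thm:depth}
For all $n,m\ge1$, sorting $n$ integers of $m$ bits can be done by a circuit of size $\bigO(nm^2)$ and depth $\bigO(\log n+\log m)$.
\end{theorem}

\subsection{Our Techniques}

We keep two ideas of Koucký and Král~\cite{kk}: to pass through a vector of counts, and to apply the AKS network to only $2^{\bigO(m)}$ numbers at a time. They first build counting and decompression circuits with an overhead exponential in $m$. They then remove the overhead from each of the two, by cutting sorted sequences into parts, treating the constant parts separately from the few others, and moving whole parts with partial sorting circuits.

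We use cumulative counts, for which counting and decompression are the same problem with $a$ and $b$ exchanged. If $a=b$, two sorts solve the problem. Otherwise we halve the larger parameter: to halve $a$ we split the sequence and add the two answers, and to halve $b$ we split each number and interleave the two answers. This is the whole construction. It needs no slow auxiliary circuits, classification of parts, partial sorting, or conversion to unary. Schoolbook arithmetic suffices throughout.

Several ingredients are classical. Up to order and complementation, \Conj{a}{b} is conjugation of integer partitions~\cite[Section~I.1]{macdonald}, and sorting by conjugating twice is the principle behind bead sort~\cite{bead}. The case $a=b$ reads off the boundary path of a Young diagram~\cite[I.(1.7)]{macdonald}. It does so by sorting markers together with the data and sorting again to collect them, a standard device in parallel algorithms (see, e.g.,~\cite{ns}). Splitting a count into its two rounded halves is what a balancer does in a counting network~\cite{ahs}. Bit-serial comparators appear in Batcher~\cite{batcher}, and Muller and Preparata~\cite{mp} sort single bits by counting them with a tree of adders. Our contribution is the reduction of both halves of the sorting circuit to the recursion of Lemma~\ref{lem:conj}.

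\paragraph*{Organization.}
Sections~\ref{sec:notation} and~\ref{sec:prelim} contain conventions and standard facts. Section~\ref{sec:main} proves Lemma~\ref{lem:conj} and Theorem~\ref{thm:main}. Section~\ref{sec:long} proves Theorem~\ref{thm:depth} and is not needed for the main result.

\section{Notation}\label{sec:notation}

We write $[a,b]=\{a,\dots,b\}$ and $[b]=[1,b]$. Logarithms are binary, and $\circ$ is concatenation of sequences. Sums and roundings of sequences are taken entry by entry.

As in~\cite{kk}, circuits have AND and OR gates with two inputs, and NOT gates. Size is the number of gates, and depth is the largest number of gates on a path. Integers are non-negative and written in binary, and leading zeros are added or dropped as needed. A circuit \emph{sorts} if it outputs its input integers, with multiplicities, in non-decreasing order.

\section{Preliminaries}\label{sec:prelim}

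A \emph{comparator} maps $(x,y)$ to $(\min(x,y),\max(x,y))$. Comparators and adders can work one bit at a time, so each can start before its predecessors have finished. We record this familiar fact in the form we need.

\begin{lemma}[Pipelining]\label{lem:pipe}
Consider a computation with $d$ layers of operations in which all numbers fit in $w$ bits. Suppose that either all operations are comparators, or all are of the form $x+y$, $\lfloor x/2\rfloor$, or $\lceil x/2\rceil$. Then the computation has a circuit of depth $\bigO(d+w)$ in which an operation on $k$-bit numbers takes $\bigO(k)$ gates.
\end{lemma}

\begin{proof}
Implement each operation as a chain of constant-size cells, one for each bit position of the result. For comparators, number the positions from the most significant one. Each cell tells the next whether the prefixes read so far are equal and, if not, which is smaller. For arithmetic, number the positions from the least significant one, and let each cell pass on a carry. Here $\lfloor x/2\rfloor$ is a shift by one position, and $\lceil x/2\rceil$ is that shift with the dropped bit as the initial carry.

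In both cases, cell $j$ of an operation in layer $t$ reads only the previous cell of its chain and operand bits in positions at most $j+1$. The operands are inputs or come from earlier layers. So $2t+j$ strictly increases along every wire between cells, and a path meets at most $2d+w$ cells.
\end{proof}

\begin{theorem}[Ajtai, Komlós, and Szemerédi~\cite{aks}]\label{thm:aks}
For every $n\ge2$ there is a network that sorts $n$ numbers in $\bigO(\log n)$ layers, each of which applies comparators to fixed disjoint pairs of positions.
\end{theorem}

Lemma~\ref{lem:pipe} turns this network into a circuit.

\begin{corollary}\label{cor:aks}
There is a circuit \AKS{n}{m} of size $\bigO(nm\log n)$ and depth $\bigO(\log n+m)$ that sorts $n$ integers of $m$ bits.
\end{corollary}

\section{Sorting by Conjugating Twice}\label{sec:main}

\begin{lemma}[Double conjugation]\label{lem:twice}
For $x\in[0,b]^a$, the sequence $\Conj{b}{a}(\Conj{a}{b}(x))$ is $x$ in sorted order.
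\end{lemma}

\begin{proof}
Let $p=\Conj{a}{b}(x)$, and let $y_1\le\dots\le y_a$ be the entries of $x$. Fewer than $j$ entries lie below $v$ exactly when $v\le y_j$. So the $j$-th entry of $\Conj{b}{a}(p)$ is
\[
\bigl|\{v\in[b] : p_v<j\}\bigr|=\bigl|\{v\in[b] : v\le y_j\}\bigr|=y_j.\qedhere
\]
\end{proof}

For example, with $a=b=4$ we have $(3,0,3,1)\mapsto(1,2,2,4)\mapsto(0,1,3,3)$.

\begin{proof}[Proof of Lemma~\ref{lem:conj}]
We compute $p=\Conj{a}{b}(x)$ recursively.

\begin{description}
\item[Case $a=b=s$.]
Sort the even numbers $2x_1,\dots,2x_s$ together with the odd \emph{markers} $1,3,\dots,2s-1$. The marker $2v-1$ is preceded by $v-1$ markers and $p_v$ even numbers, so it lands in position $v+p_v$. Replace every odd entry by its position and every even entry by $0$; this is an AND of the entry's last bit with the bits of a constant. Sort again. The last $s$ entries are now
\[
1+p_1<2+p_2<\dots<s+p_s,
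\]
and we subtract $1,2,\dots,s$ from them. All numbers have $\bigO(\log s)$ bits, so by Corollary~\ref{cor:aks} this takes size $\bigO(s\log^2s)$ and depth $\bigO(\log s)$.

\item[Case $a>b$.]
Cut the sequence into two halves, $x=x'\circ x''$. Then
\[
p=\Conj{a/2}{b}(x')+\Conj{a/2}{b}(x'').
\]

\item[Case $a<b$.]
We have $x_i<2v-1$ if and only if $\lceil x_i/2\rceil<v$, and $x_i<2v$ if and only if $\lfloor x_i/2\rfloor<v$. Both rounded halves lie in $[0,b/2]$. Hence, for $v\in[b/2]$,
\[
p_{2v-1}=\Conj{a}{b/2}\bigl(\lceil x/2\rceil\bigr)_v,
\qquad
p_{2v}=\Conj{a}{b/2}\bigl(\lfloor x/2\rfloor\bigr)_v.
\]
\end{description}

The recursion halves the larger parameter until it equals $s$, so it forms a complete binary tree with $N/s$ leaves. The leaves are instances of the first case and work in parallel. Together they have size $\bigO(N\log^2s)$ and depth $\bigO(\log s)$.

At height $i\ge1$ there are $N/(2^is)$ nodes. Each performs $s$ additions or $2s$ halvings on numbers in $[0,2^is]$. These operations form $\log(N/s)$ consecutive layers, all after the leaves if $a>b$ and all before them if $a<b$. By Lemma~\ref{lem:pipe} they have total depth $\bigO(\log N)$ and total size
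\[
\sum_{i=1}^{\log(N/s)}\frac{N}{2^i}\cdot\bigO(i+\log s)=\bigO(N\log s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n\le2^m$, use \AKS{n}{m}. Otherwise we may assume that $n$ is a power of two: pad the input with fewer than $n$ copies of $2^m-1$, and discard as many entries from the end of the output. Apply \Conj{n}{2^m} and then \Conj{2^m}{n}. This sorts by Lemma~\ref{lem:twice}. By Lemma~\ref{lem:conj}, each of the two circuits has size $\bigO(nm^2)$ and depth $\bigO(\log n)$.
\end{proof}

\section{Sorting Long Integers in Logarithmic Depth}\label{sec:long}

For $m>\log n$, the circuit \AKS{n}{m} leaves a factor $m/\log n$ of the allowed size unused. We spend it on larger cells in the pipeline, each covering several layers and several bits. We use the fact that every non-decreasing map commutes with $\min$ and $\max$.

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
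The case $n=1$ is trivial, so by Theorem~\ref{thm:main} we may assume $m>\log n\ge1$. Choose $k=2^d$, with $d\ge1$ an integer, such that $m/\log n\le k^2<4m/\log n$. Cut the network of Theorem~\ref{thm:aks} into $\bigO(1+(\log n)/d)$ \emph{slices} of at most $d$ consecutive layers. Cut the $m$ bit positions into $\lceil m/k^3\rceil$ \emph{digits} of at most $k^3$ consecutive bits. Write $u^{(j)}$ for the number formed by the $j$ most significant digits of $u$.

An output $z$ of a slice equals $F(u_1,\dots,u_k)$, where $F$ is a formula in $\min$ and $\max$ of depth at most $d$, and the $u_i$ are inputs of the slice, possibly repeated. Truncation is non-decreasing, so $z^{(j)}=F(u_1^{(j)},\dots,u_k^{(j)})$. A cell $(z,j)$ computes the $j$-th digit of $z$ in three steps.

\begin{description}
\item[Step 1.] For all $h,i\in[k]$, compute $\sigma_{h,i}=\operatorname{sgn}(u_h^{(j)}-u_i^{(j)})\in\{-1,0,1\}$. If $j>1$ and the corresponding sign in cell $(z,j-1)$ is non-zero, keep it. Otherwise take the result of comparing the $j$-th digits of $u_h$ and $u_i$, found by a balanced binary tree over their bits.

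\item[Step 2.] For each $i$, compute $\tau_i=F(\sigma_{1,i},\dots,\sigma_{k,i})$. The map $t\mapsto\operatorname{sgn}(t-u_i^{(j)})$ is non-decreasing, so $\tau_i=\operatorname{sgn}(z^{(j)}-u_i^{(j)})$.

\item[Step 3.] Output the bitwise OR of the $j$-th digits of those $u_i$ with $\tau_i=0$. There is at least one such $u_i$, and each has the same $j$-th digit as $z$.
\end{description}

A cell for a digit of $g$ bits has size $\bigO(k^2g)$ and depth $\bigO(d)$. So each of the $\bigO(n\log n)$ slice outputs costs $\bigO(k^2m)$ gates, and the total size is $\bigO(nmk^2\log n)=\bigO(nm^2)$.

Along every wire between cells, the slice number plus the digit number increases. Since $d\le k$, the depth is therefore
\[
\bigO(d)\cdot\bigO\Bigl(1+\frac{\log n}{d}+\frac{m}{k^3}\Bigr)
=\bigO\Bigl(d+\log n+\frac{m}{k^2}\Bigr)
=\bigO(\log m+\log n).\qedhere
\]
\end{proof}

\section{Conclusion}

For $n>2^m$, our circuit consists of four rounds of sorts on $2^{m+1}$ numbers each, joined by $\bigO(nm)$ gates of elementary arithmetic. Any sorting circuit can be used in these rounds. For instance, Batcher's network~\cite{batcher}, which sorts $s$ numbers in $\bigO(\log^2s)$ layers, gives size $\bigO(nm^3)$ and depth $\bigO(\log n+m^2)$. We end with two questions.

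\begin{itemize}
\item Can size $\bigO(nm^2)$ be reached without the AKS network or other constructions based on expanders?

\item Conjugation forgets which input held which value, so it does not reprove the second theorem of~\cite{kk}, on sorting by the first $k$ bits. Is there an equally short construction for integers that carry payloads?
\end{itemize}

\end{document}
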